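\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{\indent Lemma}[section]
\newtheorem{pro}[lem]{\indent Proposition}
\newtheorem{theo}[lem]{\indent Theorem}
\newcommand{\pr}{\textsl{Proof.} }
\newcommand{\fin}{\hspace{1cm}$\diamondsuit$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tolaw}{\stackrel{law}{\longrightarrow}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}

\begin{document}

\begin{center}
{\bf\LARGE Parking blocks, Brownian excursion\\[2mm] and the last empty place}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small
\noindent\textbf{Abstract. }
Let $m-\ell$ cars park by linear probing on a circle with $m$ places, with
$\ell/\sqrt m\to\lambda$. Chassaing and Louchard proved that the ranked sizes
of the blocks of cars, divided by $m$, converge to the ranked widths of the
excursions of $e(t)-\lambda t$ above its running minimum, where $e$ is the
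normalized Brownian excursion. We give a short proof of this theorem, in the
$\|\cdot\|_1$ norm and jointly for several values of $\lambda$. The last empty
place before a given point minimizes a random walk, so it converges as soon as
the limiting path has a unique minimum. An elementary inequality then shows
that the distances to the last empty place control the sizes of all the
blocks. No result on the convergence of excursions is needed.

\vspace{2mm}
\noindent\textbf{A.M.S. Classification. } 60C05, 60J65, 60F05, 68P10.
\end{quotation}

\section{Main results}

\subsection{The giant block}

Cars $c_1,\dots,c_m$ arrive one after another in a circular street whose $m$
places are labelled by the integers modulo $m$. Their first choices
$p_1,\dots,p_m$ are independent and uniform, and $c_i$ takes the first free
place in the list $p_i,p_i+1,\dots$. This is the parking description of hashing
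with linear probing \cite{KNU,KW}. A \textit{block} is a maximal run of
occupied places. Let $B^{m,\ell}=(B_k^{m,\ell})_{k\ge1}$ list the sizes of the
blocks after $m-\ell$ arrivals, in decreasing order and followed by zeros.

When $\ell/m$ has a limit in $(0,1)$, the largest block has logarithmic size
\cite{PITT}. Chassaing and Louchard found the point at which it becomes
macroscopic.

\begin{theo}[{\cite[Theorem 1.1]{CL}}]\label{phase}
Let $m\to\infty$.
\begin{itemize}
\item[(i)] If $\ell/\sqrt m\to\infty$, then $B_1^{m,\ell}/m\toP0$.
\item[(ii)] If $\ell/\sqrt m\to0$, then $B_1^{m,\ell}/m\toP1$.
\end{itemize}
\end{theo}

\subsection{The critical window and the Brownian excursion}

Extend the normalized Brownian excursion $e$ to $\R$ with period $1$. For
$\lambda\ge0$ and a continuous function $f$ of period $1$, set
\[
\Psi_\lambda f(t)=f(t)-\lambda t-\inf_{s\le t}\,(f(s)-\lambda s).
\]
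The function $\Psi_\lambda e$ is nonnegative and vanishes at $0$ and $1$. Let
$B(\lambda)=(B_k(\lambda))_{k\ge1}$ list, in decreasing order, the widths of
its excursions, that is, the lengths of the components of
$\{t\in[0,1]:\Psi_\lambda e(t)>0\}$. Finite lists are completed with zeros, and
convergence of sequences refers to the norm $\|x\|_1=\sum_k|x_k|$. The main
theorem of \cite{CL} is:

\begin{theo}[{\cite[Theorem 1.2]{CL}}]\label{sorted}
If $\ell/\sqrt m\to\lambda\in[0,\infty)$, then
\[
\frac{B^{m,\ell}}{m}\tolaw B(\lambda).
\]
\end{theo}

It also holds jointly at several stages of the same parking process.

\begin{theo}[{\cite[Theorem 1.3]{CL}}]\label{joint}
If $\ell_i/\sqrt m\to\lambda_i\in[0,\infty)$ for $1\le i\le r$, then
\[
\left(\frac{B^{m,\ell_i}}{m}\right)_{1\le i\le r}\tolaw
\big(B(\lambda_i)\big)_{1\le i\le r}.
\]
\end{theo}

The choice $\ell_i=\lceil\lambda_i\sqrt m\rceil$ gives the convergence of
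finite-dimensional distributions stated in \cite{CL}. Up to a change of time,
the limit process is the standard additive coalescent \cite{AP,BERT}. Our
purpose is to give a simpler proof of these three theorems.

\subsection{Earlier proofs}

Donsker's theorem shows that the walk coding the first choices converges. The
difficulty is to pass from the walk to the blocks, because widths of excursions
are not continuous functionals of the path.

Chassaing and Louchard compute the number of cars that try each place, by a
recursion started from a suitable empty place. They prove that this starting
place and the shifted walk converge. They then apply a lemma of Aldous
\cite[Lemma 7]{ALD} on point processes of excursions, check its hypotheses on
the path $e(t)-\lambda t$ by stochastic calculus, and go from vague convergence
to ranked widths. Bertoin and Miermont \cite{BM} have a shorter argument, which
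also covers caravans of cars. It again computes the profile and shifts the walk
at its minimum, and for the passage to lengths it refers to
\cite[Lemmas 4 and 7]{BERT2}. Broutin and Marckert \cite{BRM} obtain
convergence as a process in $\lambda$ for a time-changed version of the model,
also through excursions of a coding walk. The results of Marckert and Varin
\cite{MV} on large blocks in more general models rest on Aldous's lemma too.

\subsection{Ages}

We replace the study of excursions by that of one real variable. Let
$Z\subset\R$ be nonempty, closed and invariant under integer translations. Its
\textit{gaps} are the components of $\R\setminus Z$, counted modulo these
translations. Write $L(Z)=(L_k(Z))_{k\ge1}$ for their lengths in decreasing
order, and define the \textit{age} at $t$ by
\[
a_Z(t)=t-\max\{z\in Z:\ z\le t\}\in[0,1).
\]

\begin{pro}\label{key}
For any two such sets $Z$ and $Z'$,
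\[
\sup_{k\ge1}\,|L_k(Z)-L_k(Z')|^2\le4\int_0^1|a_Z(t)-a_{Z'}(t)|\,dt.
\]
\end{pro}

It is therefore enough to prove that the age converges at each \textit{fixed}
$t$. This is easy, since in both the discrete and the Brownian model $t-a_Z(t)$
is the location of a minimum over $[t-1,t]$. We need no profile, no starting
place, no right ends of blocks and no path property of $e$. From Brownian
motion we use a single fact about its maximum on a fixed interval.

Several ingredients are borrowed. The coding by the empirical process and the
use of Vervaat's theorem come from \cite{CL}, and Lemma \ref{discrete} is a
local form of the description of empty places as records
\cite[Proposition 3.4]{CL}. The last cars to arrive are treated as a drift, as
in \cite{CL,BM}. Convergence to a unique minimizer is a standard argument (see
\cite{KP}). It appears in \cite[Section 6.1]{CL} for the left end of the block
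of $c_1$, together with a separate argument for the right end. Formula
(\ref{agelaw}) below is familiar from renewal theory, and ages are studied
along with ranked lengths in \cite{PY}. Proposition \ref{key} is a relative of
the continuity of ranked lengths for the Hausdorff distance
\cite[Section 2.1]{BERT3}. What we believe to be new is the inequality itself,
and the resulting reduction of the whole theorem to a statement at one point.

Section \ref{gaps} proves Proposition \ref{key}. Section \ref{minima}
identifies the ages with locations of minima, and Section \ref{limit} takes the
limit. Each of them is independent of the papers just discussed.

\section{Ages and lengths of gaps}\label{gaps}

\textit{Proof of Proposition \ref{key}.}
The age is zero on $Z$, and across each gap it grows from $0$ with slope $1$.
Hence, for any continuous $\phi\ge0$ with $\phi(0)=0$,
\begin{equation}\label{agelaw}
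\int_0^1\phi(a_Z(t))\,dt=\sum_{j\ge1}\int_0^{L_j(Z)}\phi(u)\,du.
\end{equation}
Fix $k$ and suppose, by symmetry, that $x=L_k(Z')<y=L_k(Z)$. Take the tent
function
\[
\phi(u)=\max\{0,\min(u-x,\,y-u)\},
\]
which is $1$-Lipschitz and has area $\Delta=(y-x)^2/4$. At least $k$ gaps of
$Z$ have length $y$ or more, so (\ref{agelaw}) is at least $k\Delta$ for $Z$.
At most $k-1$ gaps of $Z'$ are longer than $x$, so (\ref{agelaw}) is at most
$(k-1)\Delta$ for $Z'$. Therefore
\[
\Delta\le\int_0^1\big(\phi(a_Z(t))-\phi(a_{Z'}(t))\big)\,dt
\le\int_0^1|a_Z(t)-a_{Z'}(t)|\,dt.\hspace{1cm}\diamondsuit
\]

\section{Ages and locations of minima}\label{minima}

\subsection{The parking scheme}

Let $1\le\ell\le m$, and consider the street after $m-\ell$ arrivals. For
$j\in\Z$, let $Y_j$ be the number of these cars whose first choice is $j$
modulo $m$. Define $S$ on $\Z$ by $S(0)=0$ and $S(j)-S(j-1)=Y_j-1$, and set
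\[
X_{m,\ell}(t)=\frac{S(\lfloor mt\rfloor)}{\sqrt m},\qquad
Z_{m,\ell}=\left\{\frac zm:\ z\in\Z,\ \textrm{place $z$ is empty}\right\}.
\]
Write $a_{m,\ell}$ for the age of $Z_{m,\ell}$. Each of the $\ell$ gaps of this
set corresponds to one empty place and the block, possibly of size $0$, that
follows it. So the lengths $L_k(Z_{m,\ell})$ sum to $1$, and
\begin{equation}\label{blocks}
\left\|L(Z_{m,\ell})-\frac{B^{m,\ell}}{m}\right\|_1=\frac{\ell}{m}.
\end{equation}

\begin{lem}\label{discrete}
For every $t$, the first point at which $X_{m,\ell}$ attains its minimum over
$[t-1,t]$ is $t-a_{m,\ell}(t)$. In particular, $Z_{m,\ell}$ is a function of
$X_{m,\ell}$.
\end{lem}

\pr Let $k=\lfloor mt\rfloor$ and let $z\in(k-m,k]$ be the last empty place up
to $k$, so that $z/m=t-a_{m,\ell}(t)$. No car has tried place $z$.

If $k-m\le j<z$, the cars whose first choice is in $(j,z]$ are thus parked in
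$(j,z)$. There are at most $z-j-1$ of them, so $S(z)<S(j)$.

If $z<j\le k$, the $j-z$ places of $(z,j]$ are all occupied, by cars whose
first choice is in $(z,j]$. So $S(j)\ge S(z)$.\fin

\subsection{The Brownian bridge}

We quote two classical results. In the first, $b$ is a standard Brownian
bridge, extended to $\R$ with period $1$.

\begin{theo}[Vervaat \cite{VER}]\label{vervaat}
If $v$ is the almost surely unique minimizer of $b$ in $[0,1)$, then
$e(t)=b(v+t)-b(v)$ is a normalized Brownian excursion.
\end{theo}

\begin{theo}[{\cite[Theorems 2.8 and 2.11]{MP}}]\label{maximum}
For fixed $\rho>0$, almost surely, the maximum of a standard Brownian motion
over $[0,\rho]$ is positive and is attained only once.
\end{theo}

For $\lambda\ge0$ set
\[
X_\lambda(t)=b(t)-\lambda t,\qquad
Z_\lambda=\{t:\ X_\lambda(t)\le X_\lambda(s)\textrm{ for all }s\le t\},
\]
and write $a_\lambda$ for the age of $Z_\lambda$. This set is closed and
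periodic, contains $v$, and is the zero set of $\Psi_\lambda b$. With $e$ as in
Theorem \ref{vervaat} we have $\Psi_\lambda e(t)=\Psi_\lambda b(v+t)$. A
translation does not change the lengths of gaps, so
\begin{equation}\label{widths}
B(\lambda)=L(Z_\lambda)\qquad\textrm{for all }\lambda\ge0.
\end{equation}

\begin{lem}\label{continuous}
For every $t$, the point $t-a_\lambda(t)$ minimizes $X_\lambda$ over $[t-1,t]$.
For fixed $\lambda$ and $t$, almost surely, it is the only minimizer and
$a_\lambda(t)>0$.
\end{lem}

\pr Since $X_\lambda(s-1)\ge X_\lambda(s)$, the minimum of $X_\lambda$ over
$(-\infty,t]$ is attained in $[t-1,t]$. The last point $g$ at which it is
attained belongs to $Z_\lambda$, and no point of $(g,t]$ does. Thus
$g=t-a_\lambda(t)$.

The minimizers are the points $t-u$ for which $u\in[0,1]$ maximizes
\[
\gamma(u)=b(t)-b(t-u)-\lambda u.
\]
An increment of the periodic process $b$ over any interval of length $h\le1$
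has variance $h(1-h)$. So the centered Gaussian process $b(t)-b(t-u)$ is a
standard bridge, and $\gamma$ is a Brownian bridge from $0$ to $-\lambda$. For
$\rho<1$, its law on $[0,\rho]$ is absolutely continuous with respect to Wiener
measure. Almost surely, the conclusion of Theorem \ref{maximum} therefore holds
for $\gamma$ and all rational $\rho\in(0,1)$. As $\gamma(1)\le\gamma(0)=0$,
neither $0$ nor $1$ is a maximizer. Two distinct maximizers would then lie in a
common interval $[0,\rho]$, which is impossible.\fin

\section{Passage to the limit}\label{limit}

Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$, and take
$p_i=\lceil mU_i\rceil$. We use Donsker's theorem, in the following form.

\begin{theo}[{\cite[Theorem 14.3]{BILL}}]\label{donsker}
The empirical process
$\alpha_m(t)=m^{-1/2}\sum_{i\le m}(\mathbf 1_{\{U_i\le t\}}-t)$ converges in law
to $b$ in the Skorohod space $D[0,1]$.
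\end{theo}

\subsection{Proof of Theorems \ref{sorted} and \ref{joint}}

Theorem \ref{sorted} is the case $r=1$ of Theorem \ref{joint}. Since
$\|B^{m,0}-B^{m,1}\|_1=1$, we may assume that $\ell_i\ge1$ for all $i$.

\medskip
\textit{The walks.} For $t\in[0,1]$ and $t_m=\lfloor mt\rfloor/m$, the
definition of $S$ gives
\[
X_{m,\ell}(t)=\alpha_m(t_m)-\frac{\ell}{\sqrt m}\,t_m
-\sqrt{\frac{\ell}{m}}\ \tilde\alpha(t_m),
\]
where $\tilde\alpha$ is the empirical process of $U_{m-\ell+1},\dots,U_m$ and
has the law of $\alpha_\ell$. By Theorem \ref{donsker} the variables
$\sup|\alpha_\ell|$, $\ell\ge1$, form a tight family. So for $\ell=\ell_i$ the
last term tends uniformly to $0$ in probability. As $b$ is continuous, Theorem
\ref{donsker} yields
\[
(X_{m,\ell_i})_{i\le r}\tolaw(X_{\lambda_i})_{i\le r}\qquad\textrm{in }D[0,1]^r.
\]
By Skorohod's representation theorem \cite[Theorem 6.7]{BILL}, we may replace
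these processes by copies that converge almost surely. By Lemma \ref{discrete},
this does not change the joint law of the sets $Z_{m,\ell_i}$. The convergence
is uniform because the limits are continuous. It extends to $[-1,1]$ because
all our paths satisfy $X(t-1)=X(t)-X(1)$.

It now suffices to show, for each $(\ell,\lambda)=(\ell_i,\lambda_i)$
separately, that $\|B^{m,\ell}/m-B(\lambda)\|_1\to0$ in probability on this
space.

\medskip
\textit{The ages.} Fix $t\in[0,1]$. By Lemma \ref{discrete} and uniform
convergence, every limit point of $t-a_{m,\ell}(t)$ minimizes $X_\lambda$ over
$[t-1,t]$. By Lemma \ref{continuous}, it follows that
$a_{m,\ell}(t)\to a_\lambda(t)$ almost surely. Ages are bounded by $1$, so
Proposition \ref{key}, (\ref{widths}) and dominated convergence give
\begin{equation}\label{sup}
E\Big[\sup_k|L_k(Z_{m,\ell})-B_k(\lambda)|^2\Big]
\le4\int_0^1E|a_{m,\ell}(t)-a_\lambda(t)|\,dt\longrightarrow0.
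\end{equation}

\textit{The norm $\|\cdot\|_1$.} By Lemma \ref{continuous},
$\Pr(t\in Z_\lambda)=0$ for each $t$. So $Z_\lambda$ almost surely has Lebesgue
measure $0$, and $B(\lambda)$ sums to $1$, as does $L(Z_{m,\ell})$. Hence
\[
E\,\|L(Z_{m,\ell})-B(\lambda)\|_1
=2\sum_kE\big[(B_k(\lambda)-L_k(Z_{m,\ell}))_+\big].
\]
The $k^{th}$ term tends to $0$ by (\ref{sup}), and it is bounded by
$E[B_k(\lambda)]$, which is summable. So the sum tends to $0$, and
(\ref{blocks}) ends the proof.\fin

\subsection{Proof of Theorem \ref{phase}}

Since $\Psi_0e=e$, we have $B_1(0)=1$, and (ii) is the case $\lambda=0$ of
Theorem \ref{sorted}.

For (i), let $\lambda>0$. By Lemma \ref{continuous},
$X_\lambda(t-a_\lambda(t))\le X_\lambda(t)$, so that
$\lambda a_\lambda(t)\le2\sup|b|$ for all $t$. Thus
$B_1(\lambda)=\sup_ta_\lambda(t)\le2\sup|b|/\lambda$. The size of the largest
block does not decrease when cars arrive, and
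$\ell\ge\lceil\lambda\sqrt m\rceil$ for large $m$. For $\varepsilon>0$, Theorem
\ref{sorted} therefore gives
\[
\limsup_m\Pr\big(B_1^{m,\ell}\ge\varepsilon m\big)
\le\Pr\big(B_1(\lambda)\ge\varepsilon\big)
\le\Pr\big(2\sup|b|\ge\lambda\varepsilon\big).
\]
Let $\lambda\to\infty$.\fin

\section{Concluding remarks}

A proof that follows the excursions must show that a long excursion of the
limit is not split in the discrete model, and that two of them are not merged.
Proposition \ref{key} excludes both at once: splitting a long gap, or merging
two long gaps, changes the age substantially on a set of positive length. Such
a change is seen from a fixed point $t$, and from there the path read backwards
is simply a Brownian bridge. This is also why the walk never has to be shifted
at its minimum. The excursion $e$ enters only through (\ref{widths}), to put
the limit in the form given in \cite{CL}.

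The law of the first choices was used only to obtain the joint convergence of
the walks. The proof thus applies to any random first choices for which this
convergence holds. We have not revisited the other results of \cite{CL}, such
as the law of the size-biased permutation of $B(\lambda)$ or the decomposition
of the paths of $\Psi_\lambda e$.

\end{document}
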